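\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbf{E}}
\newcommand\I{\mathbf{I}}
\newcommand\Ent{\mathbf{H}}
\newcommand\Id{\mathrm{Id}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Erd\H{o}s-S\'ark\"ozy numbers and progression-free subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k \geq 3$ and $n \geq 1$, the \emph{Erd\H{o}s-S\'ark\"ozy number} $g_k(n)$ is the least $N$ for which some $n$ distinct integers in $\{1,\ldots,N\}$ have no $k$-term arithmetic progression among their subset sums. Erd\H{o}s and S\'ark\"ozy asked for an estimate of this quantity. For large $k$, the best previous bounds place its exponential growth rate in $n$ between $(1+o(1))/k$ and $(2+o(1))(\log k)/k$.

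We show that the upper bound is the truth, including the constant: $\log g_k(n) = (2+o(1)) \frac{n \log k}{k}$ as $k \to \infty$, uniformly for $n \geq k^2/2$. More generally, $n$ distinct non-zero elements of any abelian group whose subset sums contain no $k$-term progression have at least $k^{(2-o(1))n/k}$ subset sums. For instance, the subset sums of any $(\frac12+o(1))pr$ distinct vectors in $\F_p^r$ contain a line, and the constant $\frac12$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

For a finite subset $A$ of an abelian group $G$, let $\Sigma(A) := \{ \sum_{a \in A'} a : A' \subset A\}$ be the set of \emph{subset sums} of $A$, the empty sum included. For example, $\Sigma(\{1,3\}) = \{0,1,3,4\}$. By a \emph{progression of length $k$} we mean a sequence $x, x+g, \ldots, x+(k-1)g$ in $G$ with $g \neq 0$; when $G$ has torsion, its terms need not be distinct. We call $A$ \emph{$k$-free} if $\Sigma(A)$ contains no progression of length $k$. Thus $\{1,3\} \subset \Z$ is $3$-free, while $\{1,2\}$ is not.

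For $k \geq 3$, define the \emph{Erd\H{o}s-S\'ark\"ozy number} $g_k(n)$ to be the least $N$ such that $[N] := \{1,\ldots,N\}$ has a $k$-free subset of size $n$. The problem of estimating $g_k(n)$ goes back to Erd\H{o}s and S\'ark\"ozy~\cite{es}, and is Problem 817 in the collection~\cite{bloom}. When $k=3$ one has $g_3(n) = 3^n n^{O(1)}$, and what is at issue is the polynomial factor; see \cite{es}, \cite{korsky}, \cite{costa}.

For large $k$, even the order of magnitude of the exponent has been open. Schoen~\cite{schoen} proved that $\log g_k(n) \gg n/k$. Dietmann and Elsholtz~\cite{de} showed that $|\Sigma(A)|$ grows at least like $(\frac{k}{k-1})^{|A|}$ for $k$-free sets of integers. Korsky~\cite{korsky} improved the base to $\frac{k-1}{k-2}$, and also gave a construction based on regular graphs. His results give
\begin{equation}\label{known}
\frac{1+o(1)}{k} \leq \liminf_{n \to \infty} \frac{\log g_k(n)}{n} \leq \limsup_{n \to \infty} \frac{\log g_k(n)}{n} \leq (2+o(1)) \frac{\log k}{k}
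\end{equation}
as $k \to \infty$, and he proposed $(\log k)/k$ as the correct scale. We confirm this, and show that the constant $2$ is also correct.

\begin{theorem}[Asymptotics for $g_k(n)$]\label{gkn} As $k \to \infty$, we have
$$ \log g_k(n) = (2+o(1)) \frac{n \log k}{k} $$
uniformly for $n \geq k^2/2$.
\end{theorem}

The upper bound is Korsky's, and we recall it in Section~\ref{upper-sec}. The lower bound comes from the following theorem, in which the ambient group is arbitrary.

\begin{theorem}[Free sets have many subset sums]\label{main} For every $\eps > 0$ there is a $k_0$ with the following property. If $k \geq k_0$, $G$ is an abelian group, and $A \subset G \backslash \{0\}$ is finite and $k$-free, then
$$ |\Sigma(A)| \geq k^{(2-\eps)|A|/k}. $$
\end{theorem}

The proof of Theorem~\ref{main} occupies Sections~\ref{lower-sec} and~\ref{box-sec}.

\begin{remark} The theorem is false for sequences with repetitions. As observed in~\cite{de}, if $k$ is prime and one takes $k-2$ copies of each of $1,k,\ldots,k^{r-1}$, then the resulting $n=(k-2)r$ numbers have only $(k-1)^r = k^{(1+o(1))n/k}$ subset sums, and these contain no progression of length $k$. So distinctness is worth exactly a factor of two in the exponent. The step of the proof that gains this factor is Lemma~\ref{short}.
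\end{remark}

One can also fix $N$ and $n$ and ask for the progression. Let $\ell(N,n)$ be the largest $k$ such that $\Sigma(A)$ contains a progression of length $k$ for every $A \subset [N]$ of size $n$. Erd\H{o}s and S\'ark\"ozy~\cite{es} proved that $\ell(N,n) \gg n/\log^2 N$ for $n > 18 \log^2 N$, and Schoen~\cite{schoen} proved that $\ell(N,n) \gg n/\log N$. When $n$ is a fixed power of $N$, much more is known from the work of Szemer\'edi and Vu~\cite{sv}. For very sparse sets we obtain an asymptotic formula.

\begin{corollary}[Longest progression]\label{longest} Suppose that $n/\log N \to \infty$ and $n \leq (\frac{\log N}{2\log\log N})^2$. Then
$$ \ell(N,n) = (2+o(1)) \frac{n}{\log N} \log \frac{n}{\log N}. $$
\end{corollary}

In $\F_p^r$, a progression of length $p$ is the same thing as an affine line, which leads to a second consequence.

\begin{corollary}[Lines in subset sums]\label{lines} As the prime $p$ tends to infinity, the largest set $A \subset \F_p^r$ for which $\Sigma(A)$ contains no affine line has size $(\frac12+o(1))pr$, uniformly for $r \geq p$.
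\end{corollary}

\begin{remark} The threshold $k_0$ in Theorem~\ref{main} is effective but very large, and we obtain nothing new for small $k$. We also leave open the asymptotics of $\log g_k(n)$ when $n$ is much smaller than $k^2$, since the graphs used in Section~\ref{upper-sec} do not exist in that range.
\end{remark}

The proof of Theorem~\ref{main} runs as follows. Suppose that $|A|=n$ and $|\Sigma(A)| \leq k^d$, where $d$ has order $n/k$; we must find a progression of length about $2n/d$. First, we show that $\Sigma(A)$ contains a translate of the set of subset sums of a multiset which still has almost $n$ elements, but takes only $O(d)$ distinct values. Next, we show that the integer relations among these values behave approximately like the points of a linear subspace of codimension about $d$. Finally, in that linear model, a shortest vector argument produces the common difference of the progression. No step may lose a factor depending on $d$, because $d$ is arbitrarily large compared with $k$.

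Several of the tools have earlier sources. Lemma~\ref{trade} replaces a set by its union or its intersection with a translate, as in Dyson's transform (see \cite[\S 5.1]{tv}). The fact that this preserves approximate invariance in all other directions is the mechanism of Karingula and Lovett's proof of the Koml\'os conjecture~\cite{kl}. Lemma~\ref{mono} is a version of Stam's inequality for Fisher information~\cite{stam} with a remainder term, proved by a projection argument in the manner of~\cite{abbn}. The use of a noisy Gaussian observation in Lemma~\ref{trunc} comes from stochastic localisation~\cite{eldan}, \cite{am}. The reweighting in Lemma~\ref{short} is a variant of one in~\cite{clmmps}. Apart from textbook facts, the only result that we quote without proof is the identity \eqref{gsv} of Guo, Shamai and Verd\'u~\cite{gsv}.

\subsection{Notation}

Logarithms are natural unless a base is shown. Let $B$ be a finite subset of $G$. We write $e_b$, $b \in B$, for the standard basis of $\R^B$, and define $\phi: \Z^B \to G$ by $\phi(u) := \sum_{b \in B} u_b b$. For a vector $\kappa$ of non-negative integers indexed by $B$, the \emph{box} with sides $\kappa$ is
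$$ \Sigma_\kappa(B) := \{ \phi(u) : u \in \Z^B,\ 0 \leq u_b \leq \kappa_b \hbox{ for all } b \in B\}. $$
If all the sides equal $M$ we write $\Sigma_M(B)$. Thus $\Sigma_1(B) = \Sigma(B)$ and $\Sigma_M(B)+\Sigma_{M'}(B) = \Sigma_{M+M'}(B)$. We write $X \preceq X'$ if $X'$ contains a translate of $X$.

The \emph{boundary} of a finite set $Y \subset G$ in the direction $b$ is
$$ \partial_b Y := |Y \backslash (Y+b)| = |(Y+b) \backslash Y|. $$
It counts the directed edges $x \to x-b$ that leave $Y$. Like every cut function, it is submodular:
\begin{equation}\label{submod}
\partial_b (Y \cup Y') + \partial_b (Y \cap Y') \leq \partial_b Y + \partial_b Y'.
\end{equation}

In Sections~\ref{lower-sec} and~\ref{box-sec}, $\gamma$ is a fixed parameter such that $1/\gamma$ is an integer greater than $100$. Constants in $O()$ are absolute, and constants in $O_\gamma()$ depend only on $\gamma$. All $o(1)$ terms are uniform in the group and in the sets considered. We use $\Ent$ for Shannon entropy and $\I$ for mutual information.

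\section{Upper bounds for the Erd\H{o}s-S\'ark\"ozy problem}\label{upper-sec}

In this section we recall, in a slightly simplified form, the construction of Korsky~\cite{korsky}. It supplies one half of Theorem~\ref{gkn} and of Corollary~\ref{lines}.

\begin{proposition}[Graph construction]\label{graph} Let $p \geq 5$ be prime and let $r \geq p$. Then $\F_p^r$ and $[p^r]$ each contain a $p$-free set of size $(p-3)r/2$.
\end{proposition}

\begin{proof} Form a graph on $\{0,\ldots,r-1\}$ by joining two vertices whenever their distance modulo $r$ is between $1$ and $(p-3)/2$. This graph is regular of degree $p-3$, so it has $(p-3)r/2$ edges.

In $\F_p^r$, take the vector $e_i+e_j$ for each edge $ij$. No subset sum has a coordinate equal to $p-1$, whereas on any line some coordinate takes every value.

In $[p^r]$, take the number $p^i+p^j$ for each edge $ij$. Every subset sum has all its base $p$ digits at most $p-3$. On the other hand, if $p^s$ is the largest power of $p$ dividing $g \neq 0$, then the digit in position $s$ takes every value along $x,x+g,\ldots,x+(p-1)g$.
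\end{proof}

Now let $n \geq k^2/2$, let $p = (1-o(1))k$ be the largest prime not exceeding $k$, and put $r := \lceil 2n/(p-3) \rceil \geq p$. Subsets of $p$-free sets are $k$-free, so
\begin{equation}\label{upper}
\log g_k(n) \leq r \log p = (2+o(1)) \frac{n \log k}{k}.
\end{equation}
These sets have at most $p^r$ subset sums, so the constant $2$ in Theorem~\ref{main} cannot be increased.

\section{Lower bounds for the Erd\H{o}s-S\'ark\"ozy problem}\label{lower-sec}

We now deduce the results of the introduction from the following statement about boxes, whose proof is postponed to Section~\ref{box-sec}.

\begin{proposition}[Progressions in boxes]\label{box} Let $M$ be sufficiently large depending on $\gamma$, and let $\gamma^3/7 \leq \tau \leq 2\gamma^3$. If $B \subset G \backslash \{0\}$ is finite and non-empty and
$$ |\Sigma_M(B)| \leq M^{\tau |B|}, $$
then $\Sigma_M(B)$ contains a progression of length at least $(2-50\gamma)M/\tau$.
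\end{proposition}

To apply this, we need to find a box with long sides inside $\Sigma(A)$, without losing a constant factor in the sum of the sides.

\subsection{Trading generators for multiplicities}

Slow growth gives a set with small boundary in most directions.

\begin{lemma}[Greedy smoothing]\label{greedy} Let $X, B \subset G$ be finite with $X$ non-empty, let $j \geq 1$ be an integer, and let $0 < \delta \leq 1$. Then there is $\kappa \in \{0,\ldots,j\}^B$ such that the sets $Y := X + \Sigma_\kappa(B)$ and $B' := \{b \in B: \kappa_b < j\}$ satisfy $\partial_b Y \leq \delta |Y|$ for all $b \in B'$, and
$$ |B \backslash B'| \leq \frac{2}{j\delta} \log \frac{|X+\Sigma_j(B)|}{|X|}. $$
\end{lemma}

\begin{proof} Start from $\kappa = 0$. As long as some $b$ has $\kappa_b < j$ and $\partial_b Y > \delta |Y|$, increase $\kappa_b$ by one. This replaces $Y$ by $Y \cup (Y+b)$, and so multiplies $|Y|$ by more than $1+\delta \geq e^{\delta/2}$. When the process stops, at least $j|B \backslash B'|$ steps have been made and $Y \subset X+\Sigma_j(B)$.
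\end{proof}

In the presence of such a set, many short sides can be exchanged for a few long ones at almost no cost.

\begin{lemma}[Trading lemma]\label{trade} Let $1 \leq M \leq M'$ be integers, and let $Y_0, B \subset G$ be finite with $Y_0$ non-empty. Suppose that $\partial_b Y_0 \leq \delta |Y_0|$ for all $b \in B$. Then there is $B' \subset B$ with
$$ \Sigma_{M'}(B') \preceq Y_0 + \Sigma_M(B) \quad \hbox{and} \quad M'|B'| \geq (1-\delta M') M |B|. $$
\end{lemma}

\begin{proof} Consider pairs $(Y,\kappa)$ with $Y \subset G$ finite and $\kappa \in \{0,\ldots,M'\}^B$. Call such a pair \emph{admissible} if $Y$ is non-empty and $Y + \Sigma_\kappa(B) \subset Y_0+\Sigma_M(B)$. There are finitely many admissible pairs. Put $\psi(x) := x(M'-x)$, which is non-negative on $[0,M']$, and define
$$ U(Y,\kappa) := \sum_{b \in B} \big( \kappa_b |Y| - \psi(\kappa_b) \partial_b Y \big). $$
Let $\lambda$ be the maximum of $U(Y,\kappa)/|Y|$ over admissible pairs. Taking $Y=Y_0$ and all $\kappa_b = M$ shows that $\lambda \geq (1-\delta M')M|B|$. Among the pairs attaining $\lambda$, choose one for which $\sum_b \kappa_b$ is least. We claim that every $\kappa_b$ is $0$ or $M'$. The lemma then follows with $B' := \{b : \kappa_b = M'\}$, since $\lambda = M'|B'|$.

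Suppose that $0 < \kappa_b < M'$ for some $b$, and set
$$ Y^+ := Y \cup (Y+b), \qquad Y^- := Y \cap (Y-b). $$
We have $Y^+ = Y+\{0,b\}$ and $Y^- + \{0,b\} \subset Y$. Hence $(Y^+,\kappa-e_b)$ is admissible, and so is $(Y^-,\kappa+e_b)$ unless $Y^-$ is empty. Also $|Y^\pm| = |Y| \pm \partial_b Y$. We show that
\begin{equation}\label{average}
U(Y^+,\kappa-e_b) + U(Y^-,\kappa+e_b) \geq 2U(Y,\kappa)
\end{equation}
by comparing the two sides one summand at a time.

For $a \neq b$, apply \eqref{submod} to $Y$ and $Y+b$. Since $Y^-$ is a translate of $Y \cap (Y+b)$, this gives $\partial_a Y^+ + \partial_a Y^- \leq 2\partial_a Y$. Together with $|Y^+|+|Y^-| = 2|Y|$, this handles the summand indexed by $a$.

For the summand indexed by $b$, observe that $Y^\pm \backslash (Y^\pm+b) \subset Y \backslash (Y+b)$, so that $\partial_b Y^\pm \leq \partial_b Y$. Therefore
\begin{align*}
(\kappa_b-1)|Y^+| + (\kappa_b+1)|Y^-| &= 2\kappa_b |Y| - 2\partial_b Y, \\
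\psi(\kappa_b-1) \partial_b Y^+ + \psi(\kappa_b+1) \partial_b Y^- &\leq 2\psi(\kappa_b) \partial_b Y - 2\partial_b Y.
\end{align*}
Subtracting the second line from the first completes the proof of \eqref{average}.

By the definition of $\lambda$ we have $U(Y^-,\kappa+e_b) \leq \lambda |Y^-|$, and this also holds if $Y^-$ is empty. So \eqref{average} gives $U(Y^+,\kappa-e_b) \geq \lambda(2|Y|-|Y^-|) = \lambda |Y^+|$. This contradicts the minimality of $\sum_b \kappa_b$.
\end{proof}

\subsection{Reduction to a box}

We use these lemmas twice. The first application creates multiplicities. The second exploits them to bring the number of generators down to $O_\gamma(d)$.

\begin{proposition}[Boxes in subset sums]\label{reduce} Let $k$ be sufficiently large depending on $\gamma$. Let $A \subset G$ have size $n$, and suppose that $|\Sigma(A)| \leq k^d$ for some real number $d$ with $1/2 \leq d \leq 2n/k$. Then there are $B \subset A$ and an integer $M$ such that $\Sigma_M(B) \preceq \Sigma(A)$ and
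$$ M|B| \geq (1-5\gamma) n, \qquad \gamma^{-3} d \leq |B| \leq 7\gamma^{-3} d. $$
\end{proposition}

\begin{proof} Here $o(1)$ refers to the limit $k \to \infty$. Apply Lemma~\ref{greedy} to $A$ with $X=\{0\}$, $j=1$ and $\delta = k^{-2/3}$. We obtain $A' \subset A$ with
$$ |A \backslash A'| \leq 2k^{2/3} d \log k = o(n) $$
such that $Y_0 := \Sigma(A \backslash A')$ obeys $\partial_b Y_0 \leq k^{-2/3}|Y_0|$ for all $b \in A'$. Note that $Y_0+\Sigma_1(A') = \Sigma(A)$. Lemma~\ref{trade}, with $1$ and $M_1 := \lfloor \sqrt{k} \rfloor$ in the roles of $M$ and $M'$, now gives a set $B_1 \subset A'$ of some size $m_1$ with
$$ \Sigma_{M_1}(B_1) \preceq \Sigma(A), \qquad M_1 m_1 \geq (1-o(1)) n. $$
In particular $m_1/d \geq (\frac12 - o(1))\sqrt{k}$.

There are more than $\frac14 \log_2 k$ powers of two $j \leq k^{1/4}$, and each has $2j \leq M_1$. The product of the ratios $|\Sigma_{2j}(B_1)|/|\Sigma_j(B_1)|$ over these $j$ is at most $k^d$. We may therefore fix one such $j$ for which the ratio is at most $2^{4d} \leq e^{3d}$. Apply Lemma~\ref{greedy} to $B_1$ with this $j$, with $X = \Sigma_j(B_1)$, and with
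$$ \delta := \frac{6d}{\gamma j m_1} = o(1). $$
We obtain $Y \subset \Sigma_{2j}(B_1)$ and $B_2 \subset B_1$ such that $|B_2| \geq (1-\gamma) m_1$ and $\partial_b Y \leq \delta |Y|$ for all $b \in B_2$.

Put $M_2 := j/\gamma$ and $M_3 := \lfloor \gamma/\delta \rfloor$. Then
\begin{equation}\label{ratio}
\frac{M_2 m_1}{M_3} = (6+o(1)) \gamma^{-3} d.
\end{equation}
As $m_1/d \to \infty$, this shows that $M_3 \geq M_2$. By Lemma~\ref{trade} there is $B \subset B_2$ with
$$ \Sigma_{M_3}(B) \preceq Y + \Sigma_{M_2}(B_2) \subset \Sigma_{2j+M_2}(B_1) $$
and $|B| \geq (1-\gamma)^2 M_2 m_1/M_3$. Discarding elements, we may assume that $|B|$ is the least integer satisfying this inequality. The required bounds on $|B|$ then follow from \eqref{ratio} and $d \geq 1/2$.

Finally, let $q := \lfloor M_1/(2j+M_2) \rfloor$ and $M := qM_3$. Adding together $q$ copies of the last inclusion gives $\Sigma_M(B) \preceq \Sigma_{M_1}(B_1) \preceq \Sigma(A)$. Since $2j+M_2 = (1+2\gamma)M_2 = o(M_1)$, we have
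$$ M|B| \geq (1-o(1)) \frac{(1-\gamma)^2}{1+2\gamma} M_1 m_1 \geq (1-5\gamma) n. \qedhere $$
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}] We may assume that $\eps \leq 1$. Fix $\gamma \leq \eps/62$, let $k$ be large, and write $n := |A|$.

The convex function $x \mapsto k^{(2-\eps)x/k}$ is at most $x+1$ at $x=0$ and at $x=k/2$, and hence also in between. As $|\Sigma(A)| \geq n+1$, this settles the case $n \leq k/2$.

Now let $n > k/2$, put $d := (2-\eps)n/k \geq 1/2$, and suppose for contradiction that $|\Sigma(A)| < k^d$. Let $B$ and $M$ be given by Proposition~\ref{reduce}. Then $M \geq \gamma^3 k/15$, so $M$ is large and $k \leq M^{1+\gamma}$. Thus the hypotheses of Proposition~\ref{box} hold with $\tau := (1+\gamma)d/|B|$. It follows that $\Sigma(A)$ contains a progression of length at least
$$ \frac{(2-50\gamma) M|B|}{(1+\gamma) d} \geq (2-62\gamma) \frac{n}{d} = \frac{2-62\gamma}{2-\eps}\, k \geq k, $$
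which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gkn}] The upper bound is \eqref{upper}. If $A \subset [N]$ has size $n$, then $|\Sigma(A)| \leq 2nN$. So Theorem~\ref{main} gives
$$ \log g_k(n) \geq (2-o(1)) \frac{n \log k}{k} - \log(2n), $$
and the last term is $o(n \log k/k)$ uniformly for $n \geq k^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{longest}] Put $K := \frac{n}{\log N} \log \frac{n}{\log N}$. The hypotheses imply that $K \to \infty$ and $K^2 \leq n/4$. Fix $0 < c \leq 5/2$ and let $k := \lfloor cK \rfloor$, so that $n \geq k^2/2$. By Theorem~\ref{gkn}, $\log g_k(n) = (2/c+o(1)) \log N$. If $c<2$, then eventually $g_k(n) > N$, which means that $\ell(N,n) \geq k$. If $c>2$, then eventually $g_k(n) \leq N$, which means that $\ell(N,n) < k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lines}] The lower bound is Proposition~\ref{graph}. For the upper bound, apply Theorem~\ref{main} to $A \backslash \{0\}$ with $k=p$, and use $|\Sigma(A)| \leq p^r$.
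\end{proof}

\section{Long progressions in boxes}\label{box-sec}

It remains to prove Proposition~\ref{box}. Let $B$, $M$ and $\tau$ be as in that proposition, write $m := |B|$, and identify $\R^B$ with $\R^m$. In this section $o(1)$ refers to the limit $M \to \infty$. We study the \emph{relation lattice}
$$ \Lambda := \{ u \in \Z^B : \phi(u) = 0 \}, $$
which need not have full rank. Our first goal is Proposition~\ref{approx}. Roughly speaking, it says that $\Lambda$ comes close in $\ell^\infty$ to most short vectors in a subspace of codimension about $\tau m$.

\subsection{Gaussians modulo a lattice}

Write $\overline{z}$ for the class of $z \in \R^m$ modulo $\Lambda$. For $t>0$, let $Z_t$ be a centred Gaussian vector with covariance $t \cdot \Id$, and define
$$ \mu_t(y) := \E[ Z_t \mid \overline{Z_t} = y ], \qquad P_t := \frac1t \E\big[ \mu_t(\overline{Z_t}) \mu_t(\overline{Z_t})^T \big]. $$
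Conditional expectation reduces covariance, so the eigenvalues of the symmetric matrix $P_t$ lie in $[0,1]$. Put
$$ D(t) := \tr P_t, \qquad \Delta(t) := \tr(P_t - P_t^2). $$
If $\Lambda$ were a linear subspace, then $P_t$ would be the projection onto its orthogonal complement. So one can regard $D(t)$ as the codimension of $\Lambda$ at scale $\sqrt{t}$, and $\Delta(t) \geq 0$ as a measure of how far $\Lambda$ is from being linear at that scale.

\begin{lemma}[Monotonicity]\label{mono} For $t>0$ and $0<\theta<1$ we have
$$ D(\theta t) \geq D(t) + (1-\theta)\Delta(t). $$
\end{lemma}

\begin{proof} Abbreviate $D=D(t)$ and $\Delta = \Delta(t)$; we may assume that $D>0$. The vector $F := \mu_t(\overline{Z_t})$ is a function of $Z_t$ with mean zero, and we expand it in Hermite polynomials. Since $\E[F Z_t^T] = \E[FF^T] = tP_t$, the component of degree one is $P_t Z_t$. This component has squared $L^2$ norm $t \tr P_t^2 = t(D-\Delta)$. As $\E|F|^2 = tD$, the components of higher degree have total squared norm $t\Delta$.

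Write $Z_t = Z'+Z''$, where $Z'$ and $Z''$ are independent centred Gaussians with covariances $\theta t \cdot \Id$ and $(1-\theta)t \cdot \Id$. By Mehler's formula, conditioning on $Z'$ keeps the components orthogonal and multiplies the squared norm of the component of degree $j$ by $\theta^j$. Hence
$$ \E \big| \E[F \mid Z'] \big|^2 \leq \theta t (D-\Delta) + \theta^2 t \Delta = \theta t \big(D - (1-\theta)\Delta\big). $$
On the other hand, $\E[Z' \mid Z_t] = \theta Z_t$, and $F$ is a function of $\overline{Z'}$ and $Z''$. Therefore
$$ \theta t D = \E \langle F, Z' \rangle = \E \langle F, \mu_{\theta t}(\overline{Z'}) \rangle = \E \big\langle \E[F \mid Z'], \mu_{\theta t}(\overline{Z'}) \big\rangle. $$
The Cauchy-Schwarz inequality now gives $D^2 \leq (D-(1-\theta)\Delta) D(\theta t)$. The claim follows, because $D^2/(D-x) \geq D+x$ for $0 \leq x < D$.
\end{proof}

To bound $D(t)$ we use noisy observations. Let $Z$ be a random vector in $\R^m$ with finite second moment, let $\Xi$ be an independent standard Gaussian vector, and put $O_s := \sqrt{s}\, Z + \Xi$. Guo, Shamai and Verd\'u~\cite[Theorem 2]{gsv} proved that
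\begin{equation}\label{gsv}
\I(Z;O_{s_0}) = \frac12 \int_0^{s_0} \E \big| Z - \E[Z \mid O_s] \big|^2\ ds.
\end{equation}
Suppose that $U, U'$ are further random variables, and that $\Xi$ is independent of $(Z,U,U')$. The chain rule gives $\I(U';O_{s_0} \mid U) = \I(Z;O_{s_0} \mid U) - \I(Z;O_{s_0} \mid U,U')$. Applying \eqref{gsv} to the conditional laws of $Z$, and then Pythagoras' theorem, we obtain
\begin{equation}\label{side}
\I(U';O_{s_0} \mid U) = \frac12 \int_0^{s_0} \E \big| \E[Z \mid O_s,U,U'] - \E[Z \mid O_s,U] \big|^2\ ds.
\end{equation}

We will take $Z$ to be a centred Gaussian with covariance $t_0 \cdot \Id$. In this case $Z = c+Z'$, where $c := \E[Z \mid O_s]$, and $Z'$ is a centred Gaussian independent of $O_s$ with covariance $t \cdot \Id$, $t := (t_0^{-1}+s)^{-1}$. Once $O_s$ is known, $\overline{Z}$ and $\overline{Z'}$ determine each other, and so
\begin{equation}\label{posterior}
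\E[Z \mid O_s, \overline{Z}] = c + \mu_t(\overline{Z'}).
\end{equation}

\begin{lemma}[Entropy bound]\label{entropy} We have
$$ \frac12 \int_1^{M^2} D(t) \frac{dt}{t} \leq \log |\Sigma_M(B)| + O(m). $$
\end{lemma}

\begin{proof} Take $t_0 = M^2$ and $s_0 = 1-M^{-2}$, and apply \eqref{side} with $U$ constant and $U' = \overline{Z}$. By \eqref{posterior} the integrand is $tD(t)$, and $ds = -dt/t^2$. So the left-hand side in the lemma equals $\I(\overline{Z};O_{s_0})$.

Let $\lfloor Z \rfloor$ and $\{Z\}$ be the coordinatewise integer and fractional parts of $Z$. The class $\overline{Z}$ is determined by $\{Z\}$ and $\phi(\lfloor Z \rfloor)$, whence
$$ \I(\overline{Z};O_{s_0}) \leq \I(\{Z\};O_{s_0}) + \Ent(\phi(\lfloor Z \rfloor)). $$
Given $O_{s_0}$, the coordinates of $Z$ are independent Gaussians of variance one. The fractional part of such a Gaussian has density at most $1+(2\pi)^{-1/2} < e$. Thus the conditional law of $\{Z\}$ has relative entropy at most $m$ with respect to the uniform law, and the first term is at most $m$.

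For the second term, note that $\phi(\lfloor Z \rfloor) \in M\phi(\lfloor Z/M \rfloor) + \Sigma_M(B)$. Since $Z/M$ is a standard Gaussian vector, $\Ent(\lfloor Z/M \rfloor) = O(m)$, and the claim follows.
\end{proof}

\subsection{Truncation}

A Gaussian vector in $\R^m$ typically has coordinates of size about $\sqrt{\log m}$, which we cannot afford. The next lemma obtains an $\ell^\infty$ conclusion by revealing the approximate positions of the few large coordinates. It holds for every discrete subgroup $\Lambda$ of $\R^m$.

\begin{lemma}[Truncation lemma]\label{trunc} Let $L \geq 4$. There exist $t \in [\frac12,1]$ and a positive semidefinite matrix $R_0$, with $\tr R_0 = O(e^{-L^2/4} m)$, such that every $w \in \R^m$ with
$$ w^T (6P_t + R_0) w \leq 1 $$
lies within $\ell^\infty$ distance $4L$ of $\Lambda$.
\end{lemma}

\begin{proof} Let $\chi(x)$ equal $1$ for $|x| \leq L$, equal $\cos \frac{\pi(|x|-L)}{2L}$ for $L \leq |x| \leq 2L$, and vanish otherwise. Put $\chi_i(x) := \chi(x-3Li)$ for $i \in \Z$. The functions $\chi_i^2$ are continuously differentiable and sum to $1$, and each is supported in an interval of length $4L$.

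Let $Z$ be a standard Gaussian vector. Given $Z$, choose labels $S_b \in \Z$ independently for $b \in B$, where $S_b=i$ with probability $\chi_i(Z_b)^2$. Write $S := (S_b)_{b \in B}$. For $i \neq 0$, the event $S_b=i$ forces $|Z_b| \geq |i|L$, so its probability is at most $2e^{-i^2L^2/2}$. Using $-x \log x \leq \sqrt{x}$ for these probabilities, and $-x \log x \leq 1-x$ for the probability that $S_b=0$, we find that
$$ \Ent(S) = O(e^{-L^2/4} m). $$

Apply \eqref{side} with $U = \overline{Z}$, $U'=S$ and $s_0=1$. The left-hand side is at most $\Ent(S)$. So we can fix $s \in [0,1]$ such that
$$ \zeta := \E[Z \mid O_s,\overline{Z},S] - \E[Z \mid O_s,\overline{Z}] $$
satisfies $\E|\zeta|^2 \leq 2\Ent(S)$. Put $t := 1/(1+s)$ and write $Z=c+Z'$ as above. By \eqref{posterior},
\begin{equation}\label{zeta}
\E[Z' \mid O_s,\overline{Z},S] = \mu_t(\overline{Z'}) + \zeta.
\end{equation}

Conditionally on $(O_s,S)$, the vector $Z$ has a density $f(z)$ proportional to
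$$ e^{-|z-c|^2/(2t)} \prod_{b \in B} \chi_{S_b}(z_b)^2. $$
This density is continuously differentiable, and is supported in a cube of side $4L$. Almost surely,
$$ \nabla \log f(Z) = \rho - Z'/t, \quad \hbox{where } \rho_b := 2\chi'_{S_b}(Z_b)/\chi_{S_b}(Z_b). $$
Given $Z$, the $\rho_b$ are independent, with mean $\sum_i (\chi_i^2)'(Z_b) = 0$ and second moment $4\sum_i \chi_i'(Z_b)^2$. The latter vanishes when $|Z_b| < L$, and is always at most $(\pi/L)^2 \leq 1$. Hence
\begin{equation}\label{rho}
\E \langle w,\rho \rangle^2 \leq 2e^{-L^2/2} |w|^2.
\end{equation}

Conditionally on $(O_s,S)$, the class $\overline{Z}$ has density $\overline{f}(y) := \sum_{u \in \Lambda} f(y+u)$ on $\R^m/\Lambda$. Differentiating this locally finite sum gives
$$ \frac{\langle w, \nabla \overline{f}(\overline{Z}) \rangle}{\overline{f}(\overline{Z})} = \E\big[ \langle w, \rho - Z'/t \rangle \mid O_s,\overline{Z},S \big]. $$
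Take absolute values and expectations, noting that the gradient of the non-negative function $\overline{f}$ vanishes wherever $\overline{f}$ does. From \eqref{zeta} we get
$$ \E \int_{\R^m/\Lambda} |\langle w,\nabla \overline{f} \rangle| \leq \E|\langle w,\rho \rangle| + \frac1t \E|\langle w,\mu_t(\overline{Z'}) \rangle| + \frac1t \E|\langle w,\zeta \rangle|. $$
By the Cauchy-Schwarz inequality, \eqref{rho} and $t \geq 1/2$, the square of the right-hand side is at most $w^T(6P_t+R_0)w$, where
$$ R_0 := 6e^{-L^2/2}\, \Id + 12\, \E[\zeta \zeta^T]. $$
This matrix does not depend on $w$, and its trace is $O(e^{-L^2/4}m)$.

Suppose now that $w^T(6P_t+R_0)w \leq 1$. Then for some value of $(O_s,S)$ we have
$$ \int_{\R^m/\Lambda} |\overline{f}(y+w) - \overline{f}(y)|\ dy \leq \int_{\R^m/\Lambda} |\langle w,\nabla \overline{f} \rangle| \leq 1. $$
Two probability densities at $L^1$ distance less than $2$ are both positive at some point. So there are $z,z'$ in the support of $f$ with $z'-z \equiv w$ modulo $\Lambda$. Since $\|z'-z\|_\infty \leq 4L$, the lemma follows.
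\end{proof}

\subsection{Choosing the scale}

By Lemma~\ref{mono}, the function $D$ is non-increasing, and $P_t$ is close to a projection wherever $D$ is nearly constant. The pigeonhole principle provides such a scale.

\begin{proposition}[Approximation by relations]\label{approx} Let $L \geq 4$, and let $M$ be sufficiently large depending on $\gamma$ and $L$. Then there exist a scale $1 \leq \sigma \leq M^{1-\gamma}$, an orthogonal projection $\Pi$, and a positive semidefinite matrix $R$, with
$$ \rank \Pi \leq (1+4\gamma)\tau m, \qquad \tr R = O(e^{-L^2/4} m), $$
such that every $w \in \ker \Pi$ with $w^T R w \leq \sigma^2$ lies within $\ell^\infty$ distance $4L\sigma$ of $\Lambda$.
\end{proposition}

\begin{proof} Since $D$ is non-increasing, Lemma~\ref{entropy} and the hypothesis $|\Sigma_M(B)| \leq M^{\tau m}$ show that for all $t \geq M^{2-4\gamma}$,
$$ D(t) \leq \frac{\tau m \log M + O(m)}{(1-2\gamma)\log M} \leq (1+3\gamma)\tau m. $$
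Here we used $\tau \geq \gamma^3/7$ to absorb the error term.

Consider the scales $\sigma = 2^i M^{1-2\gamma}$, for integers $1 \leq i \leq \gamma \log_2 M$. As $0 \leq D \leq m$, one of them satisfies $D(\sigma^2/4) - D(\sigma^2) = o(m)$; we fix such a $\sigma$. Lemma~\ref{mono} with $\theta = 1/2$ then gives
$$ \Delta(t) \leq 2\big(D(t/2)-D(t)\big) = o(m) $$
uniformly for $\sigma^2/2 \leq t \leq \sigma^2$.

Apply Lemma~\ref{trunc} to the lattice $\sigma^{-1}\Lambda$, and rescale. We obtain $t \in [\sigma^2/2,\sigma^2]$ and a matrix $R_0$ such that every $w$ with $w^T(6P_t+R_0)w \leq \sigma^2$ lies within $\ell^\infty$ distance $4L\sigma$ of $\Lambda$. Let $\Pi$ be the projection onto the span of the eigenvectors of $P_t$ with eigenvalue at least $1/2$. We have $1 \leq x+2x(1-x)$ for $\frac12 \leq x \leq 1$, and $x \leq 2x(1-x)$ for $0 \leq x \leq \frac12$. Summing over eigenvalues gives
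$$ \rank \Pi \leq D(t) + 2\Delta(t), \qquad \tr\big(P_t(\Id-\Pi)\big) \leq 2\Delta(t). $$
The proposition follows with $R := 6P_t(\Id-\Pi)+R_0$.
\end{proof}

\subsection{A shortest vector argument}

Put
$$ \alpha := (1+6\gamma)\tau, $$
so that $\gamma^3/7 \leq \alpha \leq \gamma^2$, and the projection in Proposition~\ref{approx} has rank at most $(1-\gamma)\alpha m$. We look for a non-zero element $\phi(v)$ of $G$ which, modulo $\ker \Pi$, can be written as a real combination of the generators with coefficients not much larger than $\alpha/2$. A single generator would in general need coefficients of size $\alpha$. The saving comes from the classical fact that a vector $v$ which cannot be shortened by adding $\pm \xi$ satisfies $|\langle v,\xi \rangle| \leq |\xi|^2/2$.

\begin{lemma}[Small coefficients]\label{short} Let $\Pi$ be an orthogonal projection on $\R^B$ of rank at most $(1-\gamma)\alpha m$, and let $R$ be positive semidefinite. Then there exist $v \in \Z^B$ and $y \in \R^B$ with the following properties.
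\begin{itemize}
\item[(i)] $\phi(v) \neq 0$ and $\|v\|_1 \leq 1/\gamma$.
\item[(ii)] $v-y \in \ker \Pi$.
\item[(iii)] $|y_b| \leq \gamma$ for all $b \in B$, and $|y_b| \leq (\frac12+\gamma)\alpha$ whenever $b \neq \pm\phi(v)$.
\item[(iv)] $(v-y)^T R (v-y) = O_\gamma(\tr R/m)$.
\end{itemize}
\end{lemma}

\begin{proof} We begin by choosing an inner product on the range $V$ of $\Pi$. Put $\xi_b := \Pi e_b$. For weights $\omega \in [\alpha/4,1]^B$, let $K := \sum_b \omega_b \xi_b \xi_b^T$, regarded as an operator on $V$. Its eigenvalues lie in $[\alpha/4,1]$, because $\sum_b \xi_b\xi_b^T = \Pi$. Fix weights which minimise
$$ \log \det K - \alpha \sum_{b \in B} \log \omega_b. $$
Give $V$ the inner product $\langle x,x' \rangle_* := x^T K^{-1} x'$, and put $\lambda_b := \omega_b |\xi_b|_*^2$. Then $0 \leq \lambda_b \leq 1$ and $\sum_b \lambda_b = \rank \Pi$. The derivative of the minimised function with respect to $\log \omega_b$ is $\lambda_b-\alpha$, so
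\begin{equation}\label{kkt}
\lambda_b \geq \alpha \ \hbox{ if } \omega_b < 1, \qquad \lambda_b \leq \alpha \ \hbox{ if } \omega_b > \alpha/4.
\end{equation}
In particular, at most $(1-\gamma)m$ weights are less than $1$. So the set $B_0 := \{a \in B : \omega_a = 1\}$ has at least $\gamma m$ elements, and $|\xi_a|_*^2 \leq \alpha$ for each $a \in B_0$.

Define a linear map $T$ on $\R^B$ by
$$ (Tv)_b := \omega_b \langle \xi_b, \Pi v \rangle_*. $$
Thus $T = \operatorname{diag}(\omega) K^{-1} \Pi$, which has operator norm at most $4/\alpha$. Also $\Pi T v = K K^{-1} \Pi v = \Pi v$. So (ii) holds for any $v$ if we take $y := Tv$. Whenever $|\Pi v|_*^2 \leq \alpha$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
|(Tv)_b| \leq \sqrt{\omega_b \lambda_b \alpha} \leq \sqrt{\omega_b \alpha} \leq \gamma.
\end{equation}

For each $a \in B_0$ we now run the following procedure. Start with $v = e_a$, so that $\phi(v) \neq 0$ and $|\Pi v|_*^2 \leq \alpha$. As long as there is some $b \neq \pm \phi(v)$ with $|(Tv)_b| > (\frac12+\gamma)\alpha$, choose one, and replace $v$ by $v - \operatorname{sgn}((Tv)_b) e_b$.

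Such a step keeps $\phi(v)$ non-zero. Moreover, \eqref{cs} shows that the chosen $b$ has $\omega_b > \alpha/4$, and hence $\lambda_b \leq \alpha$ by \eqref{kkt}. So the step changes $|\Pi v|_*^2$ by
$$ |\xi_b|_*^2 - 2|\langle \xi_b,\Pi v \rangle_*| = \frac{\lambda_b - 2|(Tv)_b|}{\omega_b} < -2\gamma\alpha. $$
The bound $|\Pi v|_*^2 \leq \alpha$ is therefore preserved, and the procedure stops after at most $1/(2\gamma)$ steps. Throughout we have $\|v\|_1 \leq 1+1/(2\gamma) \leq 1/\gamma$. The final vector $v^{(a)}$, together with $y = Tv^{(a)}$, satisfies (i), (ii) and (iii).

It remains to choose $a$ so that (iv) holds. Form a graph on $B$ by joining $b$ and $b'$ when $\max(|T_{bb'}|,|T_{b'b}|) \geq \alpha\gamma/2$. The rows and columns of $T$ have Euclidean norm at most $4/\alpha$, so all degrees are $O_\gamma(1)$. An element $b$ chosen in the procedure has $|(Tv)_b| > \alpha/2$, so it is equal or adjacent to an element of the support of the current $v$. Hence $v^{(a)}$ is supported in the ball $\mathcal{N}(a)$ of radius $1/\gamma$ about $a$. Each element of $B$ lies in $O_\gamma(1)$ of these balls.

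Consider the seminorm $\eta(v) := |R^{1/2}(\Id-T)v|$. We have
$$ \sum_{b \in B} \eta(e_b)^2 \leq (1+4/\alpha)^2 \tr R, \qquad \eta(v^{(a)})^2 \leq \gamma^{-2} \sum_{b \in \mathcal{N}(a)} \eta(e_b)^2, $$
the second bound coming from the triangle inequality. It follows that $\sum_{a \in B_0} \eta(v^{(a)})^2 = O_\gamma(\tr R)$. As $|B_0| \geq \gamma m$, some $v^{(a)}$ satisfies (iv).
\end{proof}

\subsection{Building the progression}

We can now prove Proposition~\ref{box}. Let $L \geq 4$ be a constant to be chosen in terms of $\gamma$. Take $\sigma,\Pi,R$ from Proposition~\ref{approx}, and then $v,y$ from Lemma~\ref{short}. Put
$$ g := \phi(v) \neq 0, \qquad h := \Big\lceil \frac{L\sigma}{\gamma\alpha} \Big\rceil, \qquad w := h(v-y). $$
Then $w \in \ker \Pi$, and by Lemma~\ref{short}(iv),
$$ w^T R w = O_\gamma( L^2 e^{-L^2/4} \sigma^2 ). $$
Fix $L$ so large that the right-hand side is at most $\sigma^2$. Since $\sigma \leq M^{1-\gamma}$, we then have $h = o(M)$.

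Proposition~\ref{approx} supplies $u \in \Lambda$ with $\|u-w\|_\infty \leq 4L\sigma \leq 4\gamma\alpha h$. The integer vector $x := hv-u$ therefore satisfies
$$ \phi(x) = hg, \qquad \|x - hy\|_\infty \leq 4\gamma\alpha h. $$
Because the elements of $B$ are distinct, at most two of them are equal to $\pm g$. By Lemma~\ref{short}(iii), the corresponding coordinates of $x$ have magnitude at most $2\gamma h$. Replacing them by zero, we obtain $x' \in \Z^B$ and an integer $h'$ with
$$ \phi(x') = h'g, \qquad |h'-h| \leq 4\gamma h, \qquad \|x'\|_\infty \leq (\tfrac12+5\gamma)\alpha h. $$

Now let
$$ q := \Big\lfloor \frac{(1-\gamma)M}{(\frac12+5\gamma)\alpha h} \Big\rfloor, $$
and consider the vectors $ix'+jv$ for integers $0 \leq i < q$ and $0 \leq j < h'$. Their images under $\phi$ are $0,g,\ldots,(qh'-1)g$. Each coordinate of these vectors stays in an interval of length at most
$$ q\|x'\|_\infty + h'\|v\|_\infty \leq (1-\gamma)M + h'/\gamma \leq M. $$
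So a single integer translation moves all of them into $\{0,\ldots,M\}^B$. Hence $\Sigma_M(B)$ contains a progression of length
$$ qh' \geq (1-o(1)) \frac{(1-\gamma)(1-4\gamma)}{(\frac12+5\gamma)(1+6\gamma)} \cdot \frac{M}{\tau} \geq (2-50\gamma) \frac{M}{\tau}. $$
This establishes Proposition~\ref{box}, and with it Theorems~\ref{gkn} and~\ref{main}.

\end{document}
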